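\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Hol}{\mathcal H}
\newcommand{\cS}{\overline{\Sigma}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Subordination on closed sectors]
{Subordination of holomorphic semigroups on closed sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-A$ generate a holomorphic $C_0$-semigroup on a Banach space, bounded by $M$ on the sector $|\arg w|<\theta$, and let $\psi$ be a Bernstein function. The subordinated semigroup is known to be bounded on every smaller sector. We prove that
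\[
\|e^{-\zeta\psi(A)}\|\le \bigl(1+C\sqrt{\sin 2\theta}\bigr)\,M\,\frac{|\zeta|}{\re\zeta}
\]
on the whole sector, with an absolute constant $C$. Thus no angle is lost when $\theta<\pi/2$. The factor $|\zeta|/\re\zeta$ is optimal, and the first factor cannot be omitted. We extend the Gomilko--Tomilov estimate for $\|\psi(A)g(A)\|$ to complex times and find its best constant for such semigroups. Finally, we show that the holomorphy assumption on the semigroup cannot be replaced by the two necessary conditions on $\psi$ found by Carasso and Kato.
\end{abstract}

\maketitle

\section{Introduction}

Subordination produces new operator semigroups by running a given one along a random clock. The admissible clocks are described by Bernstein functions. A smooth function $g$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^ng^{(n)}\ge0$ for all $n\ge0$, and a smooth function $\psi\ge0$ is a \emph{Bernstein function} if $\psi'$ is completely monotone. The starting point is Bochner's theorem \cite[Theorem 5.2]{SSV}.

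\begin{thm}\label{Bochner}
If $\psi$ is a Bernstein function, then for each $t\ge0$ there is a subprobability measure $\mu_t$ on $\R_+=[0,\infty)$ such that
\[
e^{-t\psi(z)}=\int_{\R_+}e^{-sz}\,\mu_t(ds),\qquad z>0.
\]
\end{thm}

If $-A$ generates a bounded $C_0$-semigroup on a complex Banach space $X$, then, by a theorem of Phillips, the operators $\int e^{-sA}\mu_t(ds)$ form a $C_0$-semigroup with the same bound. Its generator is denoted by $-\psi(A)$; see \cite[Chapter 12]{SSV}.

Kishimoto and Robinson \cite{KR} asked whether this construction preserves holomorphy. Berg, Boyadzhiev and deLaubenfels \cite{BBD} gave partial answers, in particular for complete Bernstein functions. Gomilko and Tomilov \cite{GT} answered the question in full and showed that the angle of holomorphy is preserved. Other proofs and extensions are due to Batty, Gomilko and Tomilov, see \cite{BGT1} and \cite[Theorem 10.5]{BGT2}. In \cite[Theorem 3.1]{GTY}, Gomilko and Tomilov derived the permanence of holomorphy from a norm estimate. If $\|e^{-tA}\|\le M$ and $\|tAe^{-tA}\|\le c_1$ for $t>0$, their argument gives
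\begin{equation}\label{old}
\|\psi(A)g(A)\|\le\psi(0)\|g(A)\|+2\max(2M,c_1)\,J[g,\psi]
\end{equation}
for bounded completely monotone $g$, where $J[g,\psi]=\int_0^\infty g(s)\psi'(s)\,ds$.

Put $\Sigma_\theta=\{w\neq0:|\arg w|<\theta\}$. For $\theta\in(0,\pi/2]$ we write $A\in\Hol(\theta,M)$ if $-A$ generates a $C_0$-semigroup with a holomorphic extension to $\Sigma_\theta$ such that
\[
\|e^{-wA}\|\le M,\qquad w\in\Sigma_\theta .
\]
For such $A$, the results of \cite{GT,BGT1,BGT2} bound $e^{-\zeta\psi(A)}$ on each $\Sigma_{\theta_1}$ with $\theta_1<\theta$. They rest on resolvent estimates which need a gap between the two angles, and they give no uniform bound as $\theta_1\uparrow\theta$.

The purpose of this paper is to remove the gap and to find the size of the bound. We prove that if $A\in\Hol(\theta,M)$, then for every Bernstein function $\psi$
\begin{equation}\label{new}
\|e^{-\zeta\psi(A)}\|\le K_\theta M\,\frac{|\zeta|}{\re\zeta},\quad \zeta\in\Sigma_\theta,
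\qquad K_\theta:=1+C_0\sqrt{\sin2\theta},
\end{equation}
where $C_0$ is an absolute constant. So for $\theta<\pi/2$ subordination preserves boundedness on the closed sector, and $-e^{\pm i\theta}\psi(A)$ generate bounded semigroups. To our knowledge, even this qualitative statement is new. It comes from a version of Theorem \ref{Bochner} for complex times: $e^{-\zeta\psi}$ is the Laplace transform of a complex measure on $\cS_\theta$ of total variation at most $K_\theta|\zeta|/\re\zeta$.

The factor $|\zeta|/\re\zeta$ is already needed for $\psi(z)=\log(1+z)$. Hence \eqref{new} is exact for $\theta=\pi/2$, optimal up to an absolute factor for all $\theta$, and asymptotically exact as $\theta\to0$ and as $\theta\to\pi/2$. It is tempting to expect $K_\theta=1$, but we show that this is false for small $\theta$. We do not determine the exact constant for a fixed $\theta<\pi/2$. In Theorem \ref{products} we obtain \eqref{old} with the best constant for the class $\Hol(\theta,M)$, together with a complex-time extension.

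One may also try to drop the holomorphy of $e^{-tA}$ and restrict $\psi$ instead. Carasso and Kato \cite[Theorem 4]{CK} proved that if $\psi$ turns every bounded semigroup into a holomorphic one, then $\psi$ maps the right half-plane $\C_+$ into a translate of a sector of half-angle less than $\pi/2$, and $\psi(z)=O(|z|^\alpha)$ at infinity for some $\alpha<1$. For complete Bernstein functions a sector condition is sufficient \cite{GT}. Mirotin \cite[Section 3]{Mir} raised the problem of what has to be added to the two conditions in general. Theorem \ref{CKthm} shows that they are not sufficient, however thin the sector is.

The proof of \eqref{new} uses no resolvents. For small angles we separate the large jumps of the subordinator and compare the rest with a gamma subordinator. For large angles we compare $\psi$ with its tangent lines, an idea taken from P\'olya's criterion for characteristic functions \cite{Pol}. The errors are controlled by a sectorial form of the Carlson--Beurling inequality. Fourier estimates of this kind, on the imaginary axis, were applied to subordination in \cite{CK,Mir}.

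\section{Preliminaries}

\subsection{Function theory}

The letters $C,c$ denote positive absolute constants which may change from line to line. We write $\mathcal{BF}$ for the Bernstein functions and $\mathcal{BCM}$ for the bounded completely monotone functions. The latter are the Laplace transforms of finite positive measures on $\R_+$. Each $\psi\in\mathcal{BF}$ has a representation
\begin{equation}\label{LK}
\psi(z)=a+bz+\int_{(0,\infty)}(1-e^{-sz})\,\gamma(ds),
\end{equation}
where $a=\psi(0)\ge0$, $b\ge0$, and $\gamma$ is a positive measure integrating $\min(s,1)$; see \cite[Theorems 1.4 and 3.2]{SSV}. We call $\psi$ \emph{elementary} if $a=b=0$ and $\gamma$ has compact support in $(0,\infty)$. In that case $\gamma$ is finite and $\psi$ is entire.

For $\theta\in[0,\pi/2)$, with $\cS_0=\R_+$, let $\A_\theta$ be the space of functions
\[
\widehat\mu(z)=\int_{\cS_\theta}e^{-wz}\,\mu(dw),\qquad z>0,
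\]
where $\mu$ is a bounded complex measure on $\cS_\theta$. We give it the norm $\|F\|_\theta=\inf\{\|\mu\|:\widehat\mu=F\}$. As a quotient of a convolution algebra by a closed ideal, $\A_\theta$ is a Banach algebra. The dilations $F\mapsto F(\tau\,\cdot)$, $\tau>0$, are isometric. The space $\A_0$ is the Hille--Phillips algebra, and $\|\widehat\mu\|_0=\|\mu\|$.

A \emph{test function} is a finite sum $f(w)=\sum c_le^{-wz_l}$ with $z_l>0$ and $|f|\le1$ on $\cS_\theta$. Put $\langle F,f\rangle=\sum c_lF(z_l)$. Test functions belong to $C_0(\cS_\theta)$. By the Hahn--Banach and Riesz theorems, therefore,
\begin{equation}\label{dual}
\|F\|_\theta=\sup_f|\langle F,f\rangle|
\end{equation}
for every $F:(0,\infty)\to\C$, the supremum being finite exactly when $F\in\A_\theta$. Consequently the norm is lower semicontinuous under pointwise convergence, and Minkowski's inequality holds for integrals converging pointwise.

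For $\theta\in(0,\pi/2)$ we always put $\delta=\pi/2-\theta$. Thus $\re(wz)\ge0$ and $\re z\ge|z|\sin\theta$ for $w\in\cS_\theta$ and $z\in\cS_\delta$. We shall use the inequality
\begin{equation}\label{exp}
|e^{-u}-e^{-v}|\le|u-v|\max(|e^{-u}|,|e^{-v}|),\qquad u,v\in\C.
\end{equation}

\begin{lemma}\label{real}
If $\zeta\in\cS_\theta$ and $z=x+iy\in\cS_\delta$, then
\[
\re\bigl(\zeta(1-e^{-z})\bigr)\ge\re\zeta\,\bigl[1-(1+x)e^{-x}+e^{-x}(1-\cos y)\bigr].
\]
\end{lemma}

\begin{proof}
We have $\re(\zeta e^{-z})=e^{-x}(\re\zeta\cos y+\im\zeta\sin y)$, and $|\im\zeta\sin y|\le\re\zeta\,|y|\tan\theta\le x\re\zeta$.
\end{proof}

The next lemma is the Carlson--Beurling inequality in the form we need. The free parameter $w$ allows us to discard a linear phase.

\begin{lemma}\label{carlson}
Let $H$ be holomorphic near $\cS_\delta$, with $H(0)=0$, and let $H$ and $H'$ decay exponentially in $\cS_\delta$. Then for all $w\in\C$ and $\lambda>0$,
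\[
\|H\|_\theta^2\le\int_{\partial\Sigma_\delta}\bigl(\lambda|H|^2+\lambda^{-1}|H'+wH|^2\bigr)\,|dz|.
\]
\end{lemma}

\begin{proof}
For $x>0$ and $z=re^{\pm i\delta}$,
\[
\frac1{x-z}=e^{\pm i\theta}\int_0^\infty \exp(-\rho e^{\pm i\theta}x)\,e^{\pm i\rho r}\,d\rho .
\]
Insert this into Cauchy's formula for $H(x)$ over $\partial\Sigma_\delta$. Fubini's theorem gives
\[
\|H\|_\theta\le\frac1{2\pi}\sum_\pm\int_0^\infty|k_\pm(\rho)|\,d\rho,\qquad
k_\pm(\rho):=\int_0^\infty e^{\pm i\rho r}H(re^{\pm i\delta})\,dr.
\]
Since $H(0)=0$, integration by parts shows that the same transform of $H'+wH$ is $(w-\rho e^{\pm i\theta})k_\pm(\rho)$. Also
\[
\int_\R\bigl(\lambda^2+|w-\rho e^{\pm i\theta}|^2\bigr)^{-1}d\rho\le\pi/\lambda.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\Bigl(\frac1{2\pi}\int_0^\infty|k_\pm|\,d\rho\Bigr)^2\le\frac12\int_0^\infty\bigl(\lambda|H|^2+\lambda^{-1}|H'+wH|^2\bigr)(re^{\pm i\delta})\,dr.
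\]
The lemma follows from $(u+v)^2\le2(u^2+v^2)$.
\end{proof}

For small angles we need an estimate for subordinators with bounded jumps.

\begin{lemma}\label{small}
Let $0<\theta\le\pi/4$, $\zeta\in\cS_\theta$ and $|\zeta|=1$. Let $\psi\not\equiv0$ be elementary, with $\gamma$ carried by $(0,1]$. Then $E_n(z)=e^{-nz-\zeta\psi(z)}$ satisfies
\[
\|E_n\|_\theta\le1+C\Bigl(\theta+\frac1{n\theta}+\theta^{-3}e^{-cn\theta}\Bigr),\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
Put $m_1=\int s\,\gamma(ds)$, $m=\int s^2\gamma(ds)$ and $d=m/m_1\le1$. Define
\[
\psi_*(z)=md^{-2}\log(1+dz),\qquad P(z)=e^{-nz-\psi_*(\zeta z)}.
\]
By Theorem \ref{Bochner}, $P$ is the transform of a probability measure on $n+\zeta\R_+\subset\cS_\theta$. So $\|P\|_\theta\le1$, and it remains to estimate $H=E_n-P$. Below, $z\in\cS_\delta$ and $r=|z|$.

By Lemma \ref{real}, $\re(\zeta(1-e^{-z}))$ is at least $cr^2$ if $r\le1$, and at least $c\theta^2$ if $r\ge1$. Apply this to $sz$, $0<s\le1$, and integrate against $\gamma$. We get $\re(\zeta\psi(z))\ge cmr^2$ for $r\le1$, and $\re(\zeta\psi(z))\ge cm\theta^2$ for $r\ge1$. The same bounds hold for $\re\psi_*(\zeta z)$, because $|1+d\zeta z|^2\ge1+d^2r^2$. Hence
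\[
|E_n(z)|,\ |P(z)|\le V(r):=e^{-nr\sin\theta}\cdot
\begin{cases}e^{-cmr^2},&r\le1,\\ e^{-cm\theta^2},&r>1.\end{cases}
\]

With $w=n+\zeta m_1$ we have $E_n'+wE_n=\ell E_n$ and $P'+wP=\ell_*P$, where
\[
\ell(z)=\zeta\int s(1-e^{-sz})\,\gamma(ds),\qquad \ell_*(z)=\frac{\zeta^2mz}{1+d\zeta z}.
\]
Both functions are bounded in modulus by $mr$. Moreover $|\ell-\zeta mz|\le mr^2/2$, $|\ell_*-\zeta^2mz|\le mr^2$ and $|1-\zeta|\le\theta$. Thus $|\ell-\ell_*|\le2mr(\theta+r)$. Since $\ell-\ell_*$ is the derivative of $\psi_*(\zeta z)-\zeta\psi(z)$, which vanishes at $0$, \eqref{exp} yields
\[
|H|\le mr^2(\theta+r)V(r).
\]

We apply Lemma \ref{carlson} with this $w$ and $\lambda=\sqrt m$. Put $\varepsilon=\theta+1/(n\sin\theta)$, so that $(\theta+r)e^{-nr\sin\theta}\le\varepsilon$. For $r\le1$, the identity $H'+wH=\ell H+(\ell-\ell_*)P$ gives
\[
|H|\le\varepsilon mr^2e^{-cmr^2},\qquad |H'+wH|\le\varepsilon mr(mr^2+2)e^{-cmr^2}.
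\]
Substituting $\rho=\sqrt m\,r$, we see that this range contributes at most $C\varepsilon^2$ to the integral. For $r>1$ we use $|H|\le2V$ and $|H'+wH|\le2mrV$. Since $2nr\ge n+r$, this range contributes at most
\[
C(m^{1/2}+m^{3/2})e^{-2cm\theta^2}\,e^{-n\sin\theta}\int_0^\infty r^2e^{-r\sin\theta}\,dr
\le C\theta^{-6}e^{-n\sin\theta}.
\]
Taking square roots completes the proof.
\end{proof}

For large angles we use an entire function $Q$ approximating the indicator of $[0,1]$. Let $\pi/4\le\theta<\pi/2$, and set
\begin{equation}\label{cut}
k=\Bigl\lceil\frac8{\cos\theta}\Bigr\rceil,\qquad p_j(z)=e^{-kz}\frac{(kz)^j}{j!},\qquad Q=\sum_{j=0}^{k-1}p_j .
\end{equation}
Then $Q(0)=1$, $Q(+\infty)=0$, $-zQ'(z)=kp_k(z)$ and $p_k'(z)=k(1-z)p_k(z)/z$.

\begin{lemma}\label{cutoff}
With the notation \eqref{cut}, the following statements hold.
\begin{itemize}
\item[(i)] If $u=\min(1,\re z)$ and $\xi=\sqrt k\,|z-1|$, then
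\[
\int_{\partial\Sigma_\delta}(1+\xi)^6u^{-8}|p_k(z)|^2\,|dz|\le Ck^{-3/2}.
\]
\item[(ii)] $\|(1-z)Q(z)\|_\theta\le1+C\sqrt{\cos\theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $k\cos^2\theta\le9\cos\theta$ and $\cos^2\theta\le1/2$,
\begin{equation}\label{sin}
(\sin\theta)^{-k}\le e^{k\cos^2\theta}\le1+C\cos\theta.
\end{equation}

(i) Let $z\in\partial\Sigma_\delta$ and $x=\re z=|z|\sin\theta$. By \eqref{sin} and Stirling's formula,
\[
|p_k(z)|=(\sin\theta)^{-k}p_k(x)\le Ck^{-1/2}(xe^{1-x})^k.
\]
Further, $\xi\le\sqrt k|x-1|+\sqrt k\,x\cot\theta\le\sqrt k|x-1|+Cx$. As $k\ge8$ and $xe^{1-x}\le1$, we have $(1+x)^6u^{-8}(xe^{1-x})^k\le C$. So the integral in (i) is at most
\[
\frac Ck\int_0^\infty\bigl(1+\sqrt k|x-1|\bigr)^6(xe^{1-x})^k\,dx .
\]
This is at most $Ck^{-3/2}$, because $x-1-\log x\ge c\min(|x-1|,|x-1|^2)$.

(ii) From $zp_j=\frac{j+1}kp_{j+1}$ we obtain
\[
(1-z)Q=\Pi-p_k,\qquad \Pi:=\sum_{j=0}^{k-1}(1-j/k)p_j .
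\]
We have $|p_k'|\le\sqrt k\,\xi|p_k|/u$. Hence Lemma \ref{carlson}, with $w=0$ and $\lambda=\sqrt k$, and part (i) give $\|p_k\|_\theta\le Ck^{-1/2}\le C\sqrt{\cos\theta}$.

Let $f$ be a test function. The function
\[
f(k(1-v))=\sum_{j\ge0}\langle p_j,f\rangle v^j
\]
is bounded by $1$ on the disc $|v|\le\sin\theta$. So is its Fej\'er mean $\sum_{j<k}(1-j/k)\langle p_j,f\rangle v^j$. This is a polynomial of degree less than $k$, so by the maximum principle outside the disc its value at $v=1$ has modulus at most $(\sin\theta)^{-k}$. That value is $\langle\Pi,f\rangle$. Now use \eqref{dual} and \eqref{sin}.
\end{proof}

\subsection{Functional calculus and holomorphic semigroups}

Let $A\in\Hol(\theta,M)$ with $\theta<\pi/2$. For $x\in\dom(A)$ the orbit $w\mapsto e^{-wA}x$ is Lipschitz on $\Sigma_\theta$. By density, the semigroup extends strongly continuously to $\cS_\theta$. Its restrictions to the boundary rays are the $C_0$-semigroups generated by $-e^{\pm i\theta}A$; see \cite[Section 3.9]{ABHN}.

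\begin{prop}\label{calculus}
The formula
\[
\Phi(\widehat\mu)x=\int_{\cS_\theta}e^{-wA}x\,\mu(dw),\qquad x\in X,
\]
defines an algebra homomorphism $\Phi:\A_\theta\to\mathcal L(X)$ of norm at most $M$, which extends the Hille--Phillips calculus. If $\psi\in\mathcal{BF}$, $g\in\mathcal{BCM}$ and $\psi g\in\A_\theta$, then $\psi(A)g(A)=\Phi(\psi g)$.
\end{prop}

\begin{proof}
For the first assertion, we only need to check that $\Phi$ is well defined. Suppose $\widehat\mu=0$. Integrating against $z^{n-1}e^{-z}$ gives $\int(1+w)^{-n}\mu(dw)=0$ for $n\ge1$. The map $w\mapsto1/(1+w)$ takes $\cS_\theta\cup\{\infty\}$ onto a closed Jordan domain. By Mergelyan's theorem, $\mu$ therefore annihilates every function in $C_0(\cS_\theta)$ which is holomorphic in $\Sigma_\theta$. Apply this to $\langle e^{-wA}x,x^*\rangle/(1+\varepsilon w)$ and let $\varepsilon\downarrow0$.

By \cite[Lemma 2.5 and Corollary 2.6]{GHT}, the function $h(z)=\psi(z)/(1+z)$ belongs to $\A_0$, and $\psi(A)=(1+A)h(A)$ with the natural domain. Since $h(A)g(A)=(1+A)^{-1}\Phi(\psi g)$, the second assertion follows.
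\end{proof}

Our lower bounds come from one semigroup. For $\theta\in(0,\pi/2]$, let $X_\theta$ be the space of bounded uniformly continuous functions on $\cS_\theta$ which are holomorphic in $\Sigma_\theta$, with the supremum norm. The translations
\begin{equation}\label{shift}
e^{-wB}f=f(\cdot+w),\qquad f\in X_\theta,
\end{equation}
define an operator $B\in\Hol(\theta,1)$.

\section{Main results}

We begin with Bochner's theorem for complex times. As in \eqref{new}, $K_\theta=1+C_0\sqrt{\sin2\theta}$.

\begin{thm}\label{main}
There is an absolute constant $C_0$ such that for all $\theta\in(0,\pi/2)$, $\psi\in\mathcal{BF}$ and $\zeta\in\cS_\theta\setminus\{0\}$, one has $e^{-\zeta\psi}\in\A_\theta$ and
\[
\|e^{-\zeta\psi}\|_\theta\le K_\theta\,\frac{|\zeta|}{\re\zeta}.
\]
\end{thm}

\begin{proof}
Replacing $\psi$ by $|\zeta|\psi$, we may assume that $|\zeta|=1$. The factor $e^{-\zeta(a+bz)}$ coming from \eqref{LK} has norm at most $1$. By truncation of $\gamma$ and lower semicontinuity of the norm, we may therefore assume that $\psi$ is elementary. Let $L$ be the mass of $\gamma$.

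\smallskip
\emph{Case 1: $\theta\le\pi/4$.} Put $N=\theta^{-3/2}$, so that $N(1-\cos\theta)\le\sqrt\theta/2$. If $L\le N$, then expanding $e^{-\zeta\psi}=e^{-\zeta L}e^{\zeta\widehat\gamma}$ gives
\begin{equation}\label{base}
\|e^{-\zeta\psi}\|_\theta\le e^{L(1-\re\zeta)}\le e^{\sqrt\theta/2}.
\end{equation}

Let $L>N$. Dividing an atom if necessary, write $\gamma=\gamma_1+\gamma_2$, where for some $s_0>0$ the measure $\gamma_1$ is carried by $(0,s_0]$, and $\gamma_2$ is carried by $[s_0,\infty)$ and has mass $N$. After a dilation, $s_0=1$. Then
\[
\psi(z)=\psi_1(z)+N\bigl(1-e^{-z}G(z)\bigr),
\]
where $\psi_1$ corresponds to $\gamma_1$ and $G$ is the transform of a probability measure on $\R_+$. With $E_n=e^{-nz-\zeta\psi_1}$,
\[
e^{-\zeta\psi}=e^{-\zeta N}e^{-\zeta\psi_1}+e^{-\zeta N}\sum_{n\ge1}\frac{(\zeta N)^n}{n!}G^nE_n .
\]
We have $|e^{-\zeta N}|\le e^{\sqrt\theta/2}e^{-N}$, and
\[
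e^{-N}\sum_{n\ge1}\frac{N^n}{n!\,n}\le\frac2N,\qquad
e^{-N}\sum_{n\ge0}\frac{N^n}{n!}e^{-cn\theta}=e^{-N(1-e^{-c\theta})}.
\]
Since $N\theta=\theta^{-1/2}$, Lemma \ref{small} bounds the norm of the second summand by
\[
e^{\sqrt\theta/2}\Bigl[1+C\bigl(\theta+\sqrt\theta+\theta^{-3}e^{-c/\sqrt\theta}\bigr)\Bigr]\le R:=1+C\sqrt\theta .
\]
Thus
\[
\|e^{-\zeta\psi}\|_\theta\le R+e^{-N\cos\theta}\|e^{-\zeta\psi_1}\|_\theta .
\]
The mass of $\gamma_1$ is $L-N$. After finitely many repetitions we reach \eqref{base}, whose right side is also at most $R$. Therefore
\[
\|e^{-\zeta\psi}\|_\theta\le\frac R{1-e^{-N\cos\theta}}\le R\Bigl(1+\frac1{N\cos\theta}\Bigr)\le1+C\sqrt\theta .
\]
As $\theta\le\sin2\theta$ and $\re\zeta\le1$, this proves the theorem in Case 1.

\smallskip
\emph{Case 2: $\theta\ge\pi/4$.} Put $\sigma=\re\zeta$ and $F=e^{-\zeta\psi}$. For $\tau>0$ let
\[
\chi(\tau)=\psi(\tau)-\tau\psi'(\tau)=\int\bigl(1-(1+s\tau)e^{-s\tau}\bigr)\,\gamma(ds).
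\]
This function increases from $0$ to $L$, and $\chi'(\tau)=\tau|\psi''(\tau)|$. The function $h(\tau)=|\psi''(\tau)|e^{-\sigma\chi(\tau)}$ is nonincreasing, and
\begin{equation}\label{mass}
\int_0^\infty\tau h(\tau)\,d\tau=\frac{1-e^{-\sigma L}}\sigma .
\end{equation}
By Lemma \ref{real},
\begin{equation}\label{decay}
|F(z)|\le e^{-\sigma\chi(\re z)},\qquad z\in\cS_\delta\setminus\{0\}.
\end{equation}

Replacing $\psi$ by its tangent line at $\tau$, we obtain
\[
F_\tau(z)=\exp\bigl(-\zeta\chi(\tau)-\zeta\psi'(\tau)z\bigr).
\]
Since $\zeta\psi'(\tau)\in\cS_\theta$, both $\|F_\tau\|_\theta$ and $\sup_{\cS_\delta}|F_\tau|$ are at most $e^{-\sigma\chi(\tau)}$.

Take $k$, $p_k$ and $Q$ from \eqref{cut}, and put $q=kp_k=-zQ'$. For $x>0$,
\[
\frac{\partial}{\partial\tau}\bigl[F_\tau(x)Q(x/\tau)\bigr]
=F_\tau(x)\frac{q(x/\tau)}\tau-\zeta\chi'(\tau)F_\tau(x)\Bigl(1-\frac x\tau\Bigr)Q(x/\tau).
\]
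The expression in square brackets tends to $0$ as $\tau\to0$, and to $e^{-\zeta L}$ as $\tau\to\infty$. Also $\int_0^\infty q(x/\tau)\,d\tau/\tau=1$. Hence
\begin{equation}\label{tangent}
F(x)=e^{-\zeta L}+\zeta\int_0^\infty\chi'(\tau)F_\tau(x)\Bigl(1-\frac x\tau\Bigr)Q(x/\tau)\,d\tau
+\int_0^\infty H_\tau(x/\tau)\,\frac{d\tau}\tau,
\end{equation}
where
\[
H_\tau=D_\tau q,\qquad D_\tau(z)=F(\tau z)-F_\tau(\tau z).
\]
By Lemma \ref{cutoff}(ii), dilation invariance and \eqref{mass}, the first two terms on the right of \eqref{tangent} together have norm at most
\begin{equation}\label{principal}
e^{-\sigma L}+\bigl(1+C\sqrt{\cos\theta}\bigr)\frac{1-e^{-\sigma L}}\sigma\le\frac{1+C\sqrt{\cos\theta}}\sigma .
\end{equation}

It remains to estimate $\|H_\tau\|_\theta$. Let $z\in\partial\Sigma_\delta\setminus\{0\}$, and let $u$ and $\xi$ be as in Lemma \ref{cutoff}. Every point $v$ of the segment $[1,z]$ has $\re v\ge u$. Since $-\psi''$ is the Laplace transform of a positive measure, $|\psi''(\tau v)|\le|\psi''(\tau u)|$ on this segment. By \eqref{decay}, both $|F(\tau z)|$ and $|F_\tau(\tau z)|$ are at most $e^{-\sigma\chi(\tau u)}$. With $w=\zeta\tau\psi'(\tau)$ we have
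\[
D_\tau'(z)+wD_\tau(z)=\zeta\tau\bigl(\psi'(\tau)-\psi'(\tau z)\bigr)F(\tau z).
\]
Taylor's formula and \eqref{exp} now give
\[
|D_\tau|\le\tau^2h(\tau u)|z-1|^2,\qquad |D_\tau'+wD_\tau|\le\tau^2h(\tau u)|z-1|.
\]
Since $h$ is nonincreasing,
\[
h(\tau u)\le3u^{-3}I(\tau),\qquad I(\tau):=\int_0^1v^2h(\tau v)\,dv .
\]
Using $q=kp_k$ and $|q'|\le\sqrt k\,\xi|q|/u$, we arrive at
\[
|H_\tau|\le3\tau^2I(\tau)\,u^{-3}\xi^2|p_k|,\qquad
|H_\tau'+wH_\tau|\le3\sqrt k\,\tau^2I(\tau)\,u^{-4}(\xi+\xi^3)|p_k| .
\]
The function $H_\tau$ is entire, vanishes at $0$, and decays exponentially in $\cS_\delta$ together with its derivative. Lemma \ref{carlson} with $\lambda=\sqrt k$ and Lemma \ref{cutoff}(i) therefore yield
\[
\|H_\tau\|_\theta\le Ck^{-1/2}\tau^2I(\tau).
\]
By Fubini's theorem, $\int_0^\infty\tau I(\tau)\,d\tau=\int_0^\infty\tau h(\tau)\,d\tau\le1/\sigma$. So the last term of \eqref{tangent} has norm at most $C\sqrt{\cos\theta}/\sigma$. Together with \eqref{principal} and $\cos\theta\le\sin2\theta$, this completes the proof.
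\end{proof}

The operator estimate \eqref{new} is now a short step.

\begin{cor}\label{operator}
Let $A\in\Hol(\theta,M)$, where $\theta\in(0,\pi/2]$, and let $\psi\in\mathcal{BF}$. Then the semigroup generated by $-\psi(A)$ extends holomorphically to $\Sigma_\theta$, and
\[
\|e^{-\zeta\psi(A)}\|\le K_\theta M\,\frac{|\zeta|}{\re\zeta},\qquad\zeta\in\Sigma_\theta .
\]
If $\theta<\pi/2$, then $\psi(A)\in\Hol(\theta,K_\theta M/\cos\theta)$, and $-e^{\pm i\theta}\psi(A)$ generate bounded $C_0$-semigroups.
\end{cor}

\begin{proof}
Let $\theta<\pi/2$. By Theorem \ref{main}, the map $\zeta\mapsto e^{-\zeta\psi}$ from $\Sigma_\theta$ to $\A_\theta$ is bounded. It is holomorphic after pairing with any test function, and these pairings are norming by \eqref{dual}. So it is holomorphic \cite[Theorem A.7]{ABHN}. By Proposition \ref{calculus}, $\Phi(e^{-\zeta\psi})$ is the required extension, and it satisfies the stated bound. The case $\theta=\pi/2$ follows by letting $\theta\uparrow\pi/2$, since $K_\theta\to1=K_{\pi/2}$.
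\end{proof}

For $\theta<\pi/2$, let $S_\theta$ be the least constant such that $A\in\Hol(\theta,M)$ always implies $\psi(A)\in\Hol(\theta,S_\theta M)$. The next example shows that
\begin{equation}\label{twosided}
\frac1{\cos\theta}\le S_\theta\le\frac{1+C_0\sqrt{\sin2\theta}}{\cos\theta},
\end{equation}
and that the first inequality is strict for small $\theta$.

\begin{example}\label{sharp}
a) Let $\theta\in(0,\pi/2]$, let $B$ be as in \eqref{shift}, and let $\psi(z)=\log(1+z)$. For $\zeta\in\C_+$,
\[
\bigl(e^{-\zeta\psi(B)}f\bigr)(0)=\frac1{\Gamma(\zeta)}\int_0^\infty s^{\zeta-1}e^{-s}f(s)\,ds .
\]
Take $f(w)=(w+\varepsilon)^{-i\im\zeta}$, which has norm at most $e^{\theta|\im\zeta|}$, and let $\varepsilon\downarrow0$. We get
\[
\|e^{-\zeta\psi(B)}\|\ge e^{-\theta|\im\zeta|}\,\frac{\Gamma(\re\zeta)}{|\Gamma(\zeta)|},
\qquad\text{so}\qquad
\liminf_{t\downarrow0}\|e^{-t\zeta\psi(B)}\|\ge\frac{|\zeta|}{\re\zeta}.
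\]
Thus the factor $|\zeta|/\re\zeta$ cannot be lowered on any ray, and \eqref{twosided} holds. For $\theta=\pi/2$, Corollary \ref{operator} is exact, and boundedness on the whole sector is not preserved.

b) Let $\theta$ be small, $\psi(z)=2(1-e^{-z})$ and $\zeta=e^{i\theta}$. Then $\psi(B)$ is bounded, and
\[
\bigl(e^{-\zeta\psi(B)}f\bigr)(0)=e^{-2\zeta}\sum_{n\ge0}\frac{(2\zeta)^n}{n!}f(n).
\]
Put $v_0=e^{i(\theta-\pi)/2}\in\C_+$ and $\beta(v)=(v-v_0)/(v+\overline{v_0})$. Then $|\beta|\le1$ on $\C_+$, and for $v>0$ we have $|\beta(v)-e^{i\theta}|\le2v$ and $|\beta(v)-1|\le2/v$. With $n_0=\lfloor\theta^{-1/2}\rfloor$, define
\[
f(w)=\prod_{j=1}^{n_0}\beta\Bigl(\Bigl(\frac w{j-1/2}\Bigr)^{\pi/(2\theta)}\Bigr).
\]
This function lies in the unit ball of $X_\theta$. At an integer $0\le n\le n_0$, the $j$th factor is within
\[
2\bigl(1+1/(2n_0)\bigr)^{-\pi/(2\theta)}\le2e^{-c/\sqrt\theta}
\]
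of $1$ if $j\le n$, and of $e^{i\theta}$ if $j>n$. Hence $f(n)=e^{i(n_0-n)\theta}+O(\theta^3)$ uniformly for such $n$. Also $\sum_{n>n_0}2^n/n!=O(\theta^3)$. Therefore
\[
S_\theta\ge e^{2(1-\cos\theta)}-O(\theta^3)=1+\theta^2+O(\theta^3).
\]
This exceeds $1/\cos\theta=1+\theta^2/2+O(\theta^4)$ for small $\theta$, so $K_\theta$ cannot be replaced by $1$.
\end{example}

The papers \cite{GT,GTY} also treat holomorphic semigroups which are bounded only on $\R_+$. For any such semigroup, $A+\omega\in\Hol(\theta,M)$ for some $\omega$, $\theta$ and $M$. The usual shift argument shows that no angle is lost here either.

\begin{cor}
Suppose that $\|e^{-tA}\|\le M_0$ for $t\ge0$, and that $A+\omega\in\Hol(\theta,M)$ for some $\omega\ge0$. Then for every $\psi\in\mathcal{BF}$ the subordinated semigroup extends holomorphically to $\Sigma_\theta$, and
\[
\|e^{-\zeta\psi(A)}\|\le K_\theta M_0M\,\frac{|\zeta|}{\re\zeta}\,e^{|\zeta|(\psi(\omega)-\psi(0))},\qquad\zeta\in\Sigma_\theta.
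\]
\end{cor}

\begin{proof}
By \eqref{LK},
\[
h(z):=\psi(z+\omega)-\psi(z)=b\omega+\int e^{-sz}(1-e^{-s\omega})\,\gamma(ds),
\]
so $\|h\|_0=\psi(\omega)-\psi(0)$. The Hille--Phillips calculus gives $e^{-t\psi(A)}=e^{-t\psi(A+\omega)}e^{th(A)}$ for $t>0$. The last factor is entire, and $\|e^{\zeta h(A)}\|\le M_0e^{|\zeta|\|h\|_0}$. Apply Corollary \ref{operator} to $A+\omega$.
\end{proof}

We now return to \eqref{old}. For $\theta\in(0,\pi/2)$ set
\[
p=\frac\pi{4\theta},\qquad \kappa_\theta=\sup_{y>1}\ \frac{2y}{y-1}\cdot\frac{y^p-1}{y^p+1}.
\]
Letting $y\to\infty$ and $y\to1$, and using $2\tanh(\frac p2\log y)\le\min(2,p(y-1))$, we find that $\max(2,p)\le\kappa_\theta\le2+p$. Clearly $\kappa_\theta=2$ for $\theta\ge\pi/4$. The proof below combines the double integral used in \cite{GTY} with the Schwarz lemma and Theorem \ref{main}.

\begin{thm}\label{products}
Let $A\in\Hol(\theta,M)$ with $\theta<\pi/2$. Let $\psi\in\mathcal{BF}$ and $g\in\mathcal{BCM}$ satisfy $J[g,\psi]<\infty$. Then $\psi(A)g(A)\in\mathcal L(X)$ and
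\begin{equation}\label{prod1}
\|\psi(A)g(A)\|\le\psi(0)\|g(A)\|+\kappa_\theta M\,J[g,\psi].
\end{equation}
The constant $\kappa_\theta$ is best possible for every $\theta$. Moreover, for all $\varphi\in\mathcal{BF}$ and $\zeta\in\Sigma_\theta$,
\begin{equation}\label{prod2}
\|\psi(A)g(A)e^{-\zeta\varphi(A)}\|\le\psi(0)\|g(A)e^{-\zeta\varphi(A)}\|+\kappa_\theta K_\theta M\,\frac{|\zeta|}{\re\zeta}\,J[g,\psi].
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\psi(0)=0$. For $s,t>0$ put $y=1+s/t$ and
\[
f_0(w)=\frac{w^{2p}-(t(t+s))^p}{w^{2p}+(t(t+s))^p}.
\]
This function maps $\Sigma_\theta$ conformally onto the unit disc. It takes $t$ and $t+s$ to $-r$ and $r$, where $r=(y^p-1)/(y^p+1)$. If $f$ is a test function, the Schwarz lemma applied to the odd part of $f\circ f_0^{-1}$ gives
\[
|f(t)-f(t+s)|\le2r\le\kappa_\theta\frac s{t+s}.
\]
By continuity the outer inequality also holds for $t=0$. Letting $s\to0$ gives $|f'(t)|\le\kappa_\theta/t$ for $t>0$.

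Write $g=\widehat\nu$ with $\nu\ge0$. By \eqref{LK} and Tonelli's theorem,
\begin{align*}
\langle\psi g,f\rangle&=\int\Bigl[-bf'(t)+\int\bigl(f(t)-f(t+s)\bigr)\gamma(ds)\Bigr]\nu(dt),\\
J[g,\psi]&=\int\Bigl[\frac bt+\int\frac s{t+s}\,\gamma(ds)\Bigr]\nu(dt).
\end{align*}
In particular, $\nu(\{0\})=0$ if $b>0$. So $\|\psi g\|_\theta\le\kappa_\theta J[g,\psi]$ by \eqref{dual}. Proposition \ref{calculus}, applied to $\psi g$ and to $\psi ge^{-\zeta\varphi}$, and Theorem \ref{main} now give \eqref{prod1} and \eqref{prod2}.

For optimality, take $A=B$, $g(z)=e^{-tz}$ and $\psi(z)=1-e^{-sz}$. Then $J[g,\psi]=(y-1)/y$, while $\|\psi(B)g(B)\|\ge|f_0(t)-f_0(t+s)|=2r$.
\end{proof}

\begin{rem}
For $A\in\Hol(\theta,M)$ the Schwarz lemma gives $\|tAe^{-tA}\|\le pM$, with equality for $A=B$. With this value of $c_1$, the constant in \eqref{old} is $\max(4,2p)M$. It is asymptotically twice the optimal constant $\kappa_\theta M$ as $\theta\to0$, and exactly twice it for $\theta\ge\pi/4$.
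\end{rem}

Our last result shows that the necessary conditions of Carasso and Kato cannot take the place of holomorphy of the original semigroup. The proof uses the classical fact that suitable Riesz products have mutually singular convolution powers; see \cite[Section V.7]{Zyg} and \cite{BM}. We include the short argument for this fact.

\begin{thm}\label{CKthm}
For every $\beta\in(0,\pi/2)$ there are $\alpha\in(0,1)$ and $\psi\in\mathcal{BF}$ such that
\[
\psi(\C_+)\subset\cS_\beta,\qquad |\psi(z)|\le|z|^\alpha\quad(z\in\C_+),
\]
but the semigroup subordinated by $\psi$ to the right shifts on $L^1(\R_+)$ is not holomorphic.
\end{thm}

\begin{proof}
\emph{Step 1: a measure with mutually singular powers.}
Let $\eta\in(0,1/4)$, and let $\rho$ be the Riesz product $\prod_{j\ge1}(1+2\eta\cos(2\pi4^jx))\,dx$ on $\R/\Z$. Its Fourier coefficient at $\sum\epsilon_j4^j$, where $\epsilon_j\in\{0,\pm1\}$, is $\eta^{\sum|\epsilon_j|}$. All its other coefficients vanish.

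Under the $n$th convolution power of $\rho$, $n\ge0$, the functions $e^{2\pi i4^jx}$ are uncorrelated and have mean $\eta^n$. So their averages over $1\le j\le l^2$ tend to $\eta^n$ almost everywhere as $l\to\infty$. Hence these powers are mutually singular.

Now regard $\rho$ as a measure on $[0,1)$. Let $\sigma$ be the probability measure on the positive integers with $\widehat\sigma(z)=1-(1-e^{-z})^\alpha$. Here $\alpha\in(0,\eta]$ is chosen so small that
\[
|\widehat\sigma(iy)|\le\eta\qquad\text{whenever}\qquad \dist(y,2\pi\Z)\ge\eta .
\]
Put $\nu=\sigma*\rho$. The powers $\nu^{*n}$ are mutually singular, since their images modulo $1$ are.

\smallskip
\emph{Step 2: a bounded Bernstein function with values in $\cS_\beta$.}
Let
\[
\varphi=1-\widehat\nu=(1-\widehat\sigma)+\widehat\sigma\,(1-\widehat\rho).
\]
Then $\varphi\in\mathcal{BF}$, and $|\varphi(z)|\le|z|^\alpha+\min(2,|z|)\le3|z|^\alpha$ on $\C_+$.

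If $|y-2\pi n|\le\eta$ for an integer $n\ne0$, then $|\widehat\rho(iy)|\le|\widehat\rho(2\pi in)|+\eta\le2\eta$. With the choice of $\alpha$, this gives $|\varphi(iy)-1|\le2\eta$ for all $|y|\ge\eta$. For $0<|y|\le\eta$ we have $|\arg(1-\widehat\sigma(iy))|\le\alpha\pi/2$ and $|1-\widehat\sigma(iy)|\ge(|y|/2)^{1/2}$, so that
\[
|\widehat\sigma(iy)(1-\widehat\rho(iy))|\le|y|\le\sqrt{2\eta}\,|1-\widehat\sigma(iy)| .
\]
Thus $\varphi(i\R)\subset\cS_\beta$ if $\eta$ is small enough. Since $\varphi$ is bounded and $\cS_\beta$ is convex, the Poisson formula gives $\varphi(\C_+)\subset\cS_\beta$.

The function $e^{-t\varphi}$ is the transform of $e^{-t}\sum_n t^n\nu^{*n}/n!$. By Step 1, $\|e^{-t\varphi}-e^{-t'\varphi}\|_0$ is therefore the $\ell^1$-distance between the Poisson distributions with means $t$ and $t'$. By Chebyshev's inequality, for each $k\ge1$ there is $L_k>0$ such that
\[
\|e^{-L_k\varphi}-e^{-(1+1/k)L_k\varphi}\|_0>3/2 .
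\]

\smallskip
\emph{Step 3: summation over scales.}
We choose $t_k,s_k,\varepsilon_k>0$ inductively, and set
\[
\psi_0=0,\qquad\psi_k(z)=\psi_{k-1}(z)+\frac{L_k}{t_k}\,\varphi(s_kz).
\]
Since $\psi_{k-1}\in\A_0$, we can choose $t_k\le1/k$ such that $\|e^{-t\psi_{k-1}}-1\|_0\le1/8$ for $t\le2t_k$. Next choose $s_k$ such that
\[
3\,\frac{L_k}{t_k}\,s_k^\alpha\le2^{-k}\min(1,\varepsilon_1,\dots,\varepsilon_{k-1}).
\]
For $h\in\mathcal{BF}$ put $d_k(h)=\|e^{-t_kh}-e^{-(1+1/k)t_kh}\|_0$. By dilation invariance, $d_k(\psi_k)>3/2-2/8>1$. By lower semicontinuity of the norm, there is $\varepsilon_k>0$ such that $d_k(\psi_k+h)>1$ whenever $h\in\mathcal{BF}$ and $h(x)\le\varepsilon_kx^\alpha$ for all $x>0$.

The limit $\psi=\lim\psi_k$ is a Bernstein function with $|\psi(z)|\le|z|^\alpha$ and $\psi(\C_+)\subset\cS_\beta$. For every $k$, the remainder $\psi-\psi_k$ is a Bernstein function bounded by $\varepsilon_kx^\alpha$ on $(0,\infty)$. Hence $d_k(\psi)>1$ for all $k$.

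Let $-A$ generate the right shifts on $L^1(\R_+)$. The norm of convolution by a measure on this space is its total variation. So
\[
\|e^{-t_k\psi(A)}-e^{-(1+1/k)t_k\psi(A)}\|>1,\qquad k\ge1 .
\]
If the subordinated semigroup were holomorphic, then $\|\psi(A)e^{-t\psi(A)}\|=O(1/t)$ as $t\to0$, and the left side would be $O(1/k)$. This contradiction proves the theorem.
\end{proof}

\end{document}
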